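\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\rho}{\varrho}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NFL}{\textup{(NFLVR$_W$)}}
\newcommand{\NUP}{\textup{(NUPBR$_W$)}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}
\title[FTAP for true martingale measures]{A fundamental theorem of asset pricing for true martingale measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

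\begin{abstract}
The theorem of F.~Delbaen and W.~Schachermayer characterizes the semimartingales which admit an equivalent $\sigma$-martingale measure. We characterize those which admit an equivalent \emph{martingale} measure, with no assumption on the sign or the size of the price process $S$. The condition is \emph{No free lunch with vanishing risk} for traders whose credit line is a multiple of $1+|S|$, and who may renegotiate this multiple provided that they lower a countable ordinal each time. The ordinals cannot be avoided: no fixed one suffices, and the continuous local martingales on Wiener space which admit an equivalent martingale measure form a complete analytic set. We also characterize the existence of an equivalent \emph{local} martingale measure for an arbitrary semimartingale. There a single credit line is enough.
\end{abstract}

\maketitle

\section{Introduction}

In its familiar wording the \emph{Fundamental Theorem of Asset Pricing} (FTAP) says that a market is free of arbitrage if and only if the discounted price process $S$ is a martingale under some equivalent measure. The general theorems in continuous time deliver less. They provide a measure under which $S$ is a local martingale if $S$ is locally bounded, and a $\sigma$-martingale otherwise. The difference matters for pricing, since under such a measure the price of an asset need not be the expectation of its own terminal value. This article returns to the original question: which absence of arbitrage property characterizes the semimartingales that admit an equivalent \emph{martingale} measure?

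Let us recall what is known; a full account is given in \cite{DS:06}. The question goes back to M.~Harrison, D.~Kreps and S.~Pliska \cite{HK:79,HP:81}, and R.~Dalang, A.~Morton and W.~Willinger \cite{DMW:90} answered it in finite discrete time. In continuous time the theorem of D.~Kreps and J.A.~Yan \cite{K:81,Y:80} yields martingale measures under conditions that involve a weak-$*$-closure, or an $L^p$-closure under a suitable measure, see C.~Stricker \cite{S:90}, A.~Cherny \cite{C:07} and C.~Cuchiero, I.~Klein and J.~Teichmann \cite{CKT:20}. F.~Delbaen and W.~Schachermayer \cite{DS:94,DS:98} replaced such conditions by \emph{No free lunch with vanishing risk} (NFLVR), which speaks only of sequences of portfolios with uniformly small losses. They proved that it is equivalent to the existence of an equivalent $\sigma$-martingale measure, and that it does not imply the existence of a local martingale measure. Y.~Kabanov \cite{kab:97} gave an abstract form of the argument, and C.~Cuchiero and J.~Teichmann \cite{CT:15} shortened it by means of deflators and the Emery topology. For \emph{nonnegative} prices, true martingale measures were obtained by C.~Sin \cite{Sin:96} and J.A.~Yan \cite{Y:98}, see also R.~Jarrow and M.~Larsson \cite{JL:12}: one takes the sum of all assets as num\'eraire. This device is not available for prices of both signs, such as values of swaps, spreads or futures positions, because $1+|S|$ is not the value of a portfolio. Unbounded loss bounds appear in \cite[Section 5]{DS:98} and in the work of S.~Biagini and M.~Frittelli \cite{BF:05}, but there the existence of suitable pricing measures is assumed. To our knowledge, no criterion of the type of (NFLVR) is known for true or for local martingale measures of a general semimartingale.

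We give both criteria. Put $W=1+|S|$ and let the trader run debts up to a multiple of $W$, so that buying or shorting an asset and holding the position is allowed. For local martingale measures this is all that is needed (Theorem~\ref{th:local}). For true martingale measures it is not enough. The trader must also be allowed to renegotiate the multiple, and some rule must then prevent doubling strategies. The rule is the following: the trader announces a countable ordinal at the outset, and has to lower it at every renegotiation. Our main result, Theorem~\ref{th:main}, states that an equivalent martingale measure exists if and only if such traders have no free lunch with vanishing risk, where risk is measured in units of $W_1$.

The ordinals belong to the problem and not to our method. Theorem~\ref{th:sharp} shows that the equivalence fails if they are restricted by any countable bound, already for one continuous asset in the Brownian filtration. It also shows that the existence of an equivalent martingale measure is a complete analytic property. Hence it cannot be expressed as the absence of any kind of arbitrage that has a Borel description, whatever the notion of admissibility or of limit.

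The proof has two parts. We first treat a fixed credit line $L$, about which no integrability is assumed. Here we follow the order of arguments in \cite{CT:15}: boundedness in probability gives a deflator, and the deflator gives compactness. We then consider the largest debt $U$ that can be repaid. A countable supremum of countable ordinals is countable, so $U$ satisfies a dynamic programming principle. As long as $U/W$ stays bounded, the first part applies and produces martingale measures which almost preserve the expectation of $U$. These measures can be pasted without loss of mass.

Ordinal counters are a classical tool for proving termination of programs with countable choice \cite{AP:86}. R.~Majumdar and V.R.~Sathiyanarayana \cite{MS:24} showed that they are needed for the finiteness of expected running times, and our examples use a related combination of free choices and fair coins. In functional analysis the corresponding phenomenon is S.~Banach's transfinite sequence of weak-$*$ derived sets \cite{B:32}.

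Section~\ref{sec:setting} contains the setting and the results. Section~\ref{sec:fixed} deals with a fixed credit line. The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:local} and~\ref{sec:sharp}. Appendix~\ref{app} states the results that we take from the literature.

\section{Setting}\label{sec:setting}

Let $(\Omega,\F,(\F_t)_{t\in[0,1]},P)$ satisfy the usual conditions, with $\F_0$ trivial and $\F=\F_1$, and let $S$ be an $\mathbb{R}^d$-valued semimartingale. Stopping times take values in $[0,1]$ unless stated otherwise, and processes are continued constantly after time $1$. A localizing sequence is an increasing sequence of stopping times which almost surely equals $1$ eventually. We write $X^\tau$ for the stopped process and $|X|^*_t=\sup_{s\le t}|X_s|$. Conditional expectations are understood in the generalized sense.

A \emph{wealth process from} a stopping time $\tau$ is a process
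\[
X_t=X_\tau+(H1_{]\tau,1]}\bullet S)_t,\qquad t\in[\tau,1],
\]
where $X_\tau$ is finite and $\F_\tau$-measurable and $H1_{]\tau,1]}$ is predictable and $S$-integrable. We denote by $\X$ the set of all wealth processes from $0$ with $X_0=0$. No lower bound is imposed on them. An element of $\X$ is \emph{admissible} if it is bounded from below by a constant.

\begin{definition}\label{def:weight}
A \emph{weight} is an adapted c\`adl\`ag process $W\ge 1+|S|$ such that for every stopping time $\tau$ there is an $\F_\tau$-measurable $\mathbb{R}^d$-valued $h$ with
\begin{equation}\label{eq:weight}
W_t\ge W_\tau+h\cdot(S_t-S_\tau),\qquad t\in[\tau,1].
\end{equation}
\end{definition}

The main example is $W=1+|S|$, where $h$ is a subgradient of the norm at $S_\tau$. Other weights are $(1+|S|)^p$ and $(1+|S|^*)^p$ for $p\ge1$, and $1+|S|+g1_{\{t=1\}}$ for a claim $g\ge0$. We fix a weight $W$.

\begin{definition}\label{def:covered}
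Let $\alpha$ be a countable ordinal. A \emph{credit agreement of order $\alpha$} on $[\tau,1]$ is a pair $(a,\kappa)$ of adapted processes on $[\tau,1]$ such that
\begin{itemize}
\item the \emph{counter} $\kappa$ takes values in the ordinals $\le\alpha$, and its paths are non-increasing and right-continuous for the discrete topology;
\item the \emph{credit multiple} $a$ takes values in $[0,\infty[$, and is constant on every interval on which $\kappa$ is constant.
\end{itemize}
A wealth process $X$ from $\tau$ is \emph{covered of order $\alpha$} if $X\ge-aW$ on $[\tau,1]$ for such an agreement. It is \emph{covered} if this holds for some countable $\alpha$.
\end{definition}

Every path of $\kappa$ has finitely many jumps. Order $0$ means a fixed credit line $aW$, and order $n$ allows $n$ renegotiations. Order $\omega$ allows the trader to decide at the first renegotiation how many more will follow. A renegotiation at time $t$ may cover a loss that occurs at time $t$.

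\begin{remark}\label{rem:operations}
The following facts are immediate from the definition.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item A process which is covered from $\tau$ is covered from every $\theta\ge\tau$.
\item Covered processes from $\tau$ remain covered when they are multiplied by a nonnegative $\F_\tau$-measurable variable, when an $\F_\tau$-measurable variable is added, and when countably many of them are glued along a partition in $\F_\tau$. In the last case the order is the supremum of the orders.
\item Let $X$ be a wealth process from $\tau$ with $X\ge-a_0W$ on $[\tau,\theta[$, where $\theta\ge\tau$ and $a_0$ is finite and $\F_\tau$-measurable. If $X$ is covered of order $\alpha$ from $\theta$, then it is covered of order $\alpha+1$ from $\tau$.
\end{enumerate}
\end{remark}

We use the following notions of absence of arbitrage.
\begin{description}
\item[(NA)] Every admissible $X\in\X$ with $X_1\ge0$ satisfies $X_1=0$.
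\item[(NUPBR$_W$)] The set $\{X_1\,|\,X\in\X,\ X\ge-W\}$ is bounded in $L^0$.
\item[(NFLVR$_W$)] Whenever $X^n\in\X$ are covered and $X^n_1\ge-\varepsilon_nW_1$ for constants $\varepsilon_n\downarrow0$, then $X^n_1\to0$ in probability.
\end{description}
By scaling, \NFL{} holds if and only if
\[
K_W:=\{X_1\,|\,X\in\X\text{ is covered and }X_1\ge-W_1\}
\]
is bounded in $L^0$. We speak of \NFL{} \emph{of order $\alpha$} if only processes covered of order $\alpha$ are considered. The classical condition (NUPBR) is \NUP{} with $W$ replaced by $1$, and (NFLVR) is equivalent to (NA) together with (NUPBR).

Let $\mathcal{M}_W$ be the set of all probability measures $Q\sim P$ such that $S$ is a $Q$-martingale and $E_Q[W_1]<\infty$. For $W=1+|S|$ this is the set of all equivalent martingale measures. The other weights listed above lead to $L^p$-martingales, to $\mathcal{H}^p$-martingales, and to martingale measures which integrate $g$.

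\begin{theorem}\label{th:main}
For every semimartingale $S$ and every weight $W$,
\[
\NFL\iff\mathcal{M}_W\neq\emptyset .
\]
In this case $\inf_{Q\in\mathcal{M}_W}E_Q[W_1]$ is the supremum of all $x\in\mathbb{R}$ for which there is a covered wealth process with $X_0=-x$ and $X_1\ge-W_1$.
\end{theorem}

\begin{theorem}\label{th:local}
Let $W=1+|S|$. There is a measure $Q\sim P$ under which $S$ is a local martingale if and only if \textup{(NA)} and \NUP{} hold.
\end{theorem}

Let $\mathbb{M}$ be the space of real continuous local martingales starting at $0$ on the classical Wiener space over $[0,1]$. With the Emery topology it is a Polish space.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item For every countable ordinal $\alpha$ there is an $S\in\mathbb{M}$ which satisfies \NFL{} of order $\alpha$ for $W=1+|S|$, but has no equivalent martingale measure.
\item The set of all $S\in\mathbb{M}$ which have an equivalent martingale measure is complete analytic. In particular it is neither Borel nor coanalytic.
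\end{enumerate}
\end{theorem}

\begin{remark}
Let $\mathbb{A}$ be any Polish space, for instance a space of sequences of strategies. Suppose that the statement ``$A\in\mathbb{A}$ is an arbitrage for $S$'' defines an analytic subset of $\mathbb{M}\times\mathbb{A}$. Then the arbitrage-free $S$ form a coanalytic set. By (ii) this set differs from the set of all $S$ with an equivalent martingale measure. Theorem~\ref{th:main} escapes this obstruction because being a well-order is not an analytic property. For nonnegative prices the obstruction is absent: there order $0$ suffices by \cite{Y:98}.
\end{remark}

The next lemma shows that covered processes contain no doubling strategies.

\begin{lemma}\label{lem:nodoubling}
Let $Q\in\mathcal{M}_W$. Let $X$ be covered from $\tau$, with $X_1\ge-cW_1$ for a finite $\F_\tau$-measurable $c\ge0$. Then $X_\tau\ge E_Q[X_1|\F_\tau]$.
\end{lemma}

\begin{proof}
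Let $M_t=E_Q[W_1|\F_t]$. Taking conditional expectations in \eqref{eq:weight} gives $W\le M$. We use induction on the order $\alpha$, for all $\tau$ at once. Let $\theta$ be the first time after $\tau$ at which $\kappa$ jumps, and $\theta=1$ if there is no jump. For $\beta<\alpha$ the process $1_{\{\kappa_\theta=\beta\}}X$ is covered of order $\beta$ from $\theta$, and on $\{\kappa_\theta=\alpha\}$ we have $\theta=1$. The induction hypothesis therefore gives
\[
X_\theta\ge E_Q[X_1|\F_\theta]\ge-cM_\theta .
\]
On $[\tau,\theta[$ we have $X\ge-a_\tau M$. Hence, with $A_n=\{a_\tau+c+|X_\tau|\le n\}$, the stochastic integral $1_{A_n}(X^\theta-X_\tau)1_{[\tau,1]}$ is bounded from below by $-nM$. It is a supermartingale by Theorem~\ref{th:AS}. Letting $n\to\infty$ we get $X_\tau\ge E_Q[X_\theta|\F_\tau]\ge E_Q[X_1|\F_\tau]$.
\end{proof}

\section{Markets with a fixed credit line}\label{sec:fixed}

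In this section $L\ge1+|S|$ is an arbitrary adapted c\`adl\`ag process, and $\X_L:=\{X\in\X\,|\,X\ge-L\}$. We consider two conditions.
\begin{description}
\item[(B)] For every stopping time $\tau$ the set $\{X_\tau\,|\,X\in\X,\ X\ge-L\text{ on }[0,\tau]\}$ is bounded in $L^0$.
\item[(R)] There is a constant $C>0$ such that every $X\in\bigcup_{c>0}c\X_L$ with $X_1\ge-L_1$ belongs to $C\X_L$.
\end{description}
Condition (R) says that a bound on the terminal wealth implies a running bound. In the classical proof this is a consequence of (NA). Let
\[
\Q_L:=\{Q\sim P\,|\,E_Q[L_1]<\infty\text{ and }E_Q[X_1]\le0\text{ for all }X\in\X_L\}.
\]

\begin{theorem}\label{th:fixed}
Assume \textup{(B)} and \textup{(R)}. Then $\Q_L\neq\emptyset$, and $S$ is a martingale under every $Q\in\Q_L$. If $f/L_1\in L^\infty$ and $E_Q[f]\le0$ for all $Q\in\Q_L$, then $f\le X_1$ for some $X\in\bigcup_{c>0}c\X_L$.
\end{theorem}

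\subsection{(B) implies local integrability and closedness}

The difficulty is that $L$ may have jumps which are not integrable under a given $\sigma$-martingale measure. We damp the first large jump and then undo the damping by a change of measure.

\begin{lemma}\label{lem:localization}
Under \textup{(B)} there are a localizing sequence $(\rho_n)$ and measures $Q_n\sim P$ such that $S^{\rho_n}$ is a $Q_n$-martingale and $E_{Q_n}[|L|^*_{\rho_n}]<\infty$.
\end{lemma}

\begin{proof}
It suffices to find, for each $\varepsilon>0$, one stopping time with these two properties which is smaller than $1$ with probability at most $2\varepsilon$. Indeed, we may then take such times $\rho'_m$ for $\varepsilon=2^{-m}$ and put $\rho_n=\inf_{m\ge n}\rho'_m$.

Choose $k>L_0$ such that $\tau:=\inf\{t\,|\,L_t>k\}\in\,]0,1]\cup\{\infty\}$ satisfies $P[\tau\le1]<\varepsilon$. Let $\Lambda=L_\tau\ge k$ on $\{\tau\le1\}$ and $\Lambda=1$ elsewhere. Define
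\[
\Gamma=1-(1-\Lambda^{-1})1_{[\tau,\infty[},\qquad
\widehat S=S^\tau-(1-\Lambda^{-1})\Delta S_\tau1_{[\tau,\infty[}.
\]
Then $|\widehat S|\le k+2$, $\Gamma|S^\tau|\le k$ and
\begin{equation}\label{eq:hat}
\Gamma S^\tau=\widehat S+S^\tau_-\bullet\Gamma .
\end{equation}
The processes $\widehat S$ and $S^\tau$ differ by a single jump, so they have the same integrands.

We claim that $\widehat S$ satisfies (NUPBR). Let $H\bullet\widehat S\ge-1$, and put $Y=1+\frac12H\bullet\widehat S\ge\frac12$ and $K=H/(2Y_-)$. The process $\widehat X=K\bullet\widehat S$ is the stochastic logarithm of $Y$. Thus $\Delta\widehat X>-1$, and It\^o's formula gives $\widehat X\ge\log Y\ge-1$. The wealth process $X=K\bullet S^\tau$ equals $\widehat X$ before $\tau$, and on $\{\tau\le1\}$
\[
X_\tau=\widehat X_\tau+(\Lambda-1)\Delta\widehat X_\tau\ge\widehat X_\tau-(\Lambda-1).
\]
Hence $X\ge-L$ on $[0,\tau\wedge1]$ and $\log Y_1\le X_{\tau\wedge1}+\Lambda$. The claim now follows from (B).

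By Theorem~\ref{th:TS} there are a stopping time $\rho$ with $P[\rho<1]<\varepsilon$ and a measure $\widehat Q\sim P$ under which $\widehat S^\rho$ is a martingale. By Theorem~\ref{th:mult} there is a strictly positive predictable process $A$ of finite variation, with $A_0=1$, such that $M=A\Gamma$ is a $\widehat Q$-local martingale. As $A$ is locally bounded, we may decrease $\rho$ so that $A^\rho$ is bounded and still $P[\rho<1]<\varepsilon$. Integration by parts and \eqref{eq:hat} give
\[
d(MS^\tau)=A\,d\widehat S+S^\tau_-(A\,d\Gamma+\Gamma_-\,dA)=A\,d\widehat S+S^\tau_-\,dM .
\]
So $M^\rho$ and $(MS^\tau)^\rho$ are bounded $\widehat Q$-martingales. Therefore $S^{\tau\wedge\rho}$ is a martingale under $Q:=M_\rho\cdot\widehat Q\sim P$. Finally $M_\rho\Lambda=A_\rho$ on $\{\tau\le\rho\}$, whence
\[
E_Q[|L|^*_{\tau\wedge\rho}]\le k+E_{\widehat Q}[A_\rho1_{\{\tau\le\rho\}}]<\infty .
\]
The stopping time $\tau\wedge\rho$ is as required.
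\end{proof}

\begin{lemma}\label{lem:closed}
Assume \textup{(B)}. For every sequence $(X^n)$ in $\X_L$ there is an $X\in\X_L$ with $X_1\ge\liminf_nX^n_1$.
\end{lemma}

\begin{proof}
Take $\rho_j$ and $Q_j$ from Lemma~\ref{lem:localization}, and let $\rho_0=0$. By (B), Theorem~\ref{th:tools}(i) and a diagonal argument we may pass to forward convex combinations such that $X^n_{\rho_j}$ converges almost surely to a finite limit $f_j$, for every $j$. This does not decrease $\liminf_nX^n_1$.

Fix $j\ge1$ and put $G=\sup_n|X^n_{\rho_{j-1}}|<\infty$. Under the measure with $Q_j$-density proportional to $e^{-G}$, the process $S^{\rho_j}-S^{\rho_{j-1}}$ is a martingale and $w=|L|^*_{\rho_j}+G$ is integrable. The processes $(X^n)^{\rho_j}-(X^n)^{\rho_{j-1}}$ are stochastic integrals with respect to this martingale and are bounded from below by $-w$. Theorem~\ref{th:D} yields a further such integral $Y^j$ which dominates the limit process $V$ of that theorem. Since $L$ is right-continuous,
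\[
Y^j\ge-L-f_{j-1}\quad\text{on }[\rho_{j-1},\rho_j[,\qquad Y^j_{\rho_j}\ge f_j-f_{j-1}.
\]
Integrability with respect to $S$ is a local property, so $X=\sum_jY^j$ belongs to $\X$. As $f_0=0$, induction gives $X_{\rho_j}\ge f_j\ge-L_{\rho_j}$ and $X\ge-L$ on $[\rho_{j-1},\rho_j[$. On $\{\rho_j=1\}$ we have $X_1\ge f_j=\lim_nX^n_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Consider the convex cone
\[
\mathcal{C}=\Big\{g\in L^\infty\,\Big|\,L_1g\le X_1\text{ for some }X\in\bigcup_{c>0}c\X_L\Big\}\supseteq-L^\infty_{\ge0}.
\]
Let $g_n\in\mathcal{C}$ with $|g_n|\le1$ converge almost surely to $g$. By (R) the corresponding wealth processes lie in $C\X_L$, so $g\in\mathcal{C}$ by Lemma~\ref{lem:closed}. Thus $\mathcal{C}$ is weak-$*$-closed by Theorem~\ref{th:tools}(ii). If $X\in c\X_L$ and $X_1\ge0$, then (R) gives $nX\in C\X_L$ for all $n$, and (B) forces $X_1=0$. Hence $\mathcal{C}\cap L^\infty_{\ge0}=\{0\}$.

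By Theorem~\ref{th:tools}(iii) there is an integrable $Y_0>0$ with $E[Y_0g]\le0$ for all $g\in\mathcal{C}$. For every $Y$ with these properties, the measure with density proportional to $Y/L_1$ lies in $\Q_L$. To see this, take $g=(X_1/L_1)\wedge n$ and let $n\to\infty$. In particular $\Q_L\ne\emptyset$.

If $f/L_1\in L^\infty\setminus\mathcal{C}$, the Hahn--Banach theorem gives an integrable $Y_1\ge0$ which is nonpositive on $\mathcal{C}$ and satisfies $E[Y_1f/L_1]>0$. For small $\delta>0$ the choice $Y=Y_1+\delta Y_0$ yields a $Q\in\Q_L$ with $E_Q[f]>0$. This proves the last assertion.

Finally let $Q\in\Q_L$, and let $A\in\F_t$ be contained in $\{|S_t|\le n\}$. Each component of $\pm1_A(S-S^t)$ lies in $(n+1)\X_L$, so $E_Q[1_A(S_1-S_t)]=0$. Since $S_1$ is $Q$-integrable, it follows that $S_t=E_Q[S_1|\F_t]$.
\end{proof}

\subsection{Pasting}

Let $\theta\le\sigma$ be stopping times. A \emph{transition from $\theta$ to $\sigma$} is a random variable
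\[
Z=\sum_i1_{B_i}\frac{Y^i_\sigma}{Y^i_\theta},
\]
where $(B_i)$ is a countable partition in $\F_\theta$ and $Y^i$ is the density process of a measure $Q^i\sim P$ under which $S^\sigma$ is a martingale.

Let $\Q$ be a set of such measures, let $g\ge0$ be $\F_\sigma$-measurable and let $x$ be $\F_\theta$-measurable. An essential infimum is the pointwise infimum of a countable subfamily. Hence
\begin{equation}\label{eq:select}
\essinf_{Q\in\Q}E_Q[g|\F_\theta]<x\text{ a.s.}\quad\Longrightarrow\quad E[Zg|\F_\theta]<x\text{ a.s. for some transition }Z.
\end{equation}

\begin{lemma}\label{lem:pasting}
Let $(\theta_j)_{j\ge0}$ be a localizing sequence with $\theta_0=0$, let $Z_j$ be a transition from $\theta_{j-1}$ to $\theta_j$, and put $P_j=Z_1\cdots Z_j\cdot P$.
\begin{enumerate}
\item We have $P_j\sim P$, and $P_m=P_j$ on $\F_{\theta_j}$ for $m\ge j$. Under $P_j$ the process $S^{\theta_j}$ is a local martingale, and it is a martingale if $S_{\theta_j}$ is integrable.
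\item If $P_j[\theta_j<1]\to0$, then there is a measure $Q\sim P$ with $Q=P_j$ on $\F_{\theta_j}$ for all $j$, and $S$ is a $Q$-local martingale.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertions follow from $Z_j>0$ and $E[Z_j|\F_{\theta_{j-1}}]=1$. Let $l\le j$ and let $\rho$ be a stopping time with $\theta_{l-1}\le\rho\le\theta_l$. By Bayes' formula, $S_{\theta_l}$ is conditionally $P_j$-integrable given $\F_\rho$, and $E_{P_j}[S_{\theta_l}|\F_\rho]=S_\rho$. Thus $1_A(S^{\theta_l}-S^{\theta_{l-1}})$ is a $P_j$-martingale for every $A\in\F_{\theta_{l-1}}$ on which $S_{\theta_l}$ is integrable. Such sets exhaust $\Omega$, which gives the local martingale property. If $S_{\theta_j}$ is integrable, then so are all $S_{\theta_l}$, and we can take $A=\Omega$.

(ii) Since $Z_j=1$ on $\{\theta_{j-1}=1\}$, the martingale $D_j=Z_1\cdots Z_j$ is eventually constant. Its limit $D$ is strictly positive, and $E[D]\ge E[D_j1_{\{\theta_j=1\}}]\to1$. Hence $D_j\to D$ in $L^1$, and $Q=D\cdot P$ has the stated properties.
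\end{proof}

\section{(NFLVR$_W$) implies the existence of a martingale measure}\label{sec:main}

This section proves Theorem~\ref{th:main}. One direction is contained in Lemma~\ref{lem:nodoubling}: for $Q\in\mathcal{M}_W$ every $f\in K_W$ satisfies $E_Q[f]\le0$, hence $E_Q[|f|]\le2E_Q[W_1]$. From now on we assume \NFL{}.

\subsection{The largest debt that can be repaid}

For a stopping time $\tau$ let
\[
\D(\tau)=\{-X_\tau\,|\,X\text{ is covered from }\tau\text{ and }X_1\ge-W_1\},\qquad U_\tau=\esssup\D(\tau).
\]
We use $U$ only as a family of random variables indexed by stopping times. By (C1), every $X$ in the definition of $\D(\tau)$ satisfies
\begin{equation}\label{eq:running}
X_\rho\ge-U_\rho\quad\text{for all stopping times }\rho\ge\tau .
\end{equation}

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item We have $U_\tau\ge W_\tau$, $U_1=W_1$, and $U_\tau=U_\theta$ on $\{\tau=\theta\}$. Every finite $\F_\tau$-measurable $x$ with $x<U_\tau$ belongs to $\D(\tau)$.
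\item The family of all $U_\tau$ is bounded in $L^0$. In particular each $U_\tau$ is finite.
\item Let $X$ be a wealth process from $\tau$ and let $\theta\ge\tau$. Suppose that $X\ge-aW$ on $[\tau,\theta[$ for a finite $\F_\tau$-measurable $a$, and that $X_\theta\ge-U_\theta$. Then $X_\rho\ge-U_\rho$ for all stopping times $\rho$ with $\tau\le\rho\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:weight} the wealth process $-W_\tau-h\cdot(S-S_\tau)$ is at least $-W$ on $[\tau,1]$, so $W_\tau\in\D(\tau)$. The identity $U_1=W_1$ is clear. If $x\in\D(\theta)$, we use its wealth process on $\{\tau=\theta\}$ and the one just described elsewhere. This shows $x\le U_\tau$ on $\{\tau=\theta\}$, and symmetry gives the third assertion. Finally, $U_\tau=\sup_nx_n$ for a sequence in $\D(\tau)$. Given $x<U_\tau$, use the wealth process of the first $x_n$ exceeding $x$, and add the cash amount $x_n-x$. The result is covered by (C2).

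(ii) Let $0\le x\in\D(\tau)$, with wealth process $X$. The process which is $0$ on $[0,\tau[$ and $X+x$ on $[\tau,1]$ is covered by (C3). Hence $X_1+x\in K_W$, and $x\le(X_1+x)+W_1$. So these $x$ are bounded in $L^0$, uniformly in $\tau$. By (C2) the set $\D(\tau)$ is directed upwards, so $U_\tau$ is an increasing limit of such $x$.

(iii) For $0<\lambda<1$ we have $-\lambda X_\theta<U_\theta$, because $0<U_\theta<\infty$. By (i) we can continue $\lambda X$ after $\theta$ by a covered process which ends above $-W_1$. The whole process is covered by (C3). Now apply \eqref{eq:running} and let $\lambda\uparrow1$.
\end{proof}

For an integer $k\ge1$, consider all stopping times $\rho$ with $U_\rho>kW_\rho$ on $\{\rho<1\}$. This family contains $1$, and it is stable under minima by Lemma~\ref{lem:U}(i). Its essential infimum $\sigma_k$ is therefore a stopping time, and
\begin{equation}\label{eq:approx}
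\text{there are stopping times }\rho_i\downarrow\sigma_k\text{ with }U_{\rho_i}>kW_{\rho_i}\text{ on }\{\rho_i<1\}.
\end{equation}
For an arbitrary stopping time $\rho$, the time which equals $\rho$ on $\{U_\rho>kW_\rho\}$ and $1$ elsewhere belongs to the family. Consequently
\begin{equation}\label{eq:before}
U_\rho\le kW_\rho\quad\text{on }\{\rho<\sigma_k\}.
\end{equation}
The $\sigma_k$ increase with $k$, and $P[\sigma_k<1]\le\sup_\rho P[U_\rho>k]\to0$ by Lemma~\ref{lem:U}(ii). So $(\sigma_k)$ is a localizing sequence. We put $\sigma_0=0$ and
\[
L^k=W1_{[0,\sigma_k[}+U_{\sigma_k}1_{[\sigma_k,1]} .
\]
This adapted c\`adl\`ag process is a weight for $S^{\sigma_k}$, because $U_{\sigma_k}\ge W_{\sigma_k}$.

\begin{proposition}\label{prop:stage}
For every $k\ge1$ and $\delta>0$ there is a transition $Z$ from $\sigma_{k-1}$ to $\sigma_k$ with $E[ZU_{\sigma_k}|\F_{\sigma_{k-1}}]\le U_{\sigma_{k-1}}+\delta$.
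\end{proposition}

\begin{proof}
Write $\theta=\sigma_{k-1}$, $\sigma=\sigma_k$ and $L=L^k$. We apply Theorem~\ref{th:fixed} to the price process $S^\sigma$ and the credit line $L$.

To check (B) we may assume $\tau\le\sigma$. Let $X\ge-L$ on $[0,\tau]$, so that $X_\tau\ge-U_\tau$. By Lemma~\ref{lem:U}(i) there is a covered $Y$ from $\tau$ with $Y_\tau=-U_\tau/2$ and $Y_1\ge-W_1$. Let $X'$ be $X/2$ on $[0,\tau[$ and $Y+(X_\tau+U_\tau)/2$ on $[\tau,1]$. This is a covered wealth process, $X'_1\in K_W$, and $X_\tau\le2(X'_1+W_1)$. So (B) holds.

To check (R), let $X\ge-cL$ and $X_\sigma\ge-U_\sigma$. Lemma~\ref{lem:U}(iii) and \eqref{eq:before} give $X_\rho\ge-kL_\rho$ for all stopping times $\rho\le\sigma$. By right-continuity $X\ge-kL$.

In view of \eqref{eq:select} it remains to show that, for every $n$, the set
\[
B=\Big\{\essinf_{Q\in\Q_L}E_Q[U_\sigma|\F_\theta]\ge U_\theta+\delta,\ U_\theta\le n\Big\}
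\]
is null. The claim $f=1_B(U_\theta+\delta-U_\sigma)$ is bounded by a multiple of $L_1=U_\sigma$, and $E_Q[f]\le0$ for all $Q\in\Q_L$. By Theorem~\ref{th:fixed} there is an $X\in c\X_L$ with $X_\sigma\ge f$. For every $m\ge1$ the process
\[
1_B(X-U_\theta-\delta)+m1_{B^c}X
\]
is a wealth process from $\theta$ which satisfies the assumptions of Lemma~\ref{lem:U}(iii) on $[\theta,\sigma]$. Its value at $\theta$ is thus at least $-U_\theta$. As $m$ is arbitrary, we obtain $X_\theta\ge\delta1_B$. In particular $X^\theta\in c\X_L$, so $\delta Q[B]\le E_Q[X_\theta]\le0$ for $Q\in\Q_L$.
\end{proof}

\subsection{Construction of the measure}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Fix $\varepsilon>0$. Take the transitions $Z_k$ of Proposition~\ref{prop:stage} with $\delta=\varepsilon2^{-k}$, and let $P_k=Z_1\cdots Z_k\cdot P$. Then
\begin{equation}\label{eq:Ubound}
E_{P_k}[U_{\sigma_k}]\le U_0+\varepsilon\quad\text{for all }k.
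\end{equation}
Since $|S_{\sigma_k}|\le U_{\sigma_k}$, Lemma~\ref{lem:pasting}(i) shows that $S^{\sigma_k}$ is a $P_k$-martingale.

We next show that
\begin{equation}\label{eq:sub}
U_\rho\le E_{P_m}[U_{\sigma_m}|\F_\rho]\quad\text{for all stopping times }\rho\le\sigma_m .
\end{equation}
Let $X$ be covered from $\rho$ with $X_1\ge-W_1$. By \eqref{eq:running} and \eqref{eq:before} we have $X^{\sigma_m}\ge-mL^m$ on $[\rho,1]$, and $X_{\sigma_m}\ge-U_{\sigma_m}$. Apply Lemma~\ref{lem:nodoubling} to $S^{\sigma_m}$, the weight $L^m$ and the measure $P_m$. It gives $-X_\rho\le E_{P_m}[U_{\sigma_m}|\F_\rho]$, and \eqref{eq:sub} follows.

Let $k<m$ and take $\rho_i$ from \eqref{eq:approx}. By \eqref{eq:sub} and \eqref{eq:Ubound},
\[
kE_{P_m}[W_{\rho_i}1_{\{\rho_i<\sigma_m\}}]\le E_{P_m}[U_{\rho_i\wedge\sigma_m}]\le U_0+\varepsilon .
\]
Fatou's lemma and the right-continuity of $W$ give the same bound with $\sigma_k$ in place of $\rho_i$. The resulting integrand is $\F_{\sigma_k}$-measurable, so we may replace $P_m$ by $P_k$. Letting $m\to\infty$ we arrive at
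\begin{equation}\label{eq:noescape}
E_{P_k}[W_{\sigma_k}1_{\{\sigma_k<1\}}]\le\frac{U_0+\varepsilon}{k}.
\end{equation}

In particular $P_k[\sigma_k<1]\to0$. Let $Q\sim P$ be the measure of Lemma~\ref{lem:pasting}(ii). Almost surely $U_{\sigma_k}=W_1$ for large $k$, so \eqref{eq:Ubound} and Fatou's lemma give $E_Q[W_1]\le U_0+\varepsilon$. Together with \eqref{eq:noescape} this yields
\[
E_Q[|S_1-S_{\sigma_k}|]\le E_Q[(W_1+W_{\sigma_k})1_{\{\sigma_k<1\}}]\to0 .
\]
Passing to the limit in $S_{t\wedge\sigma_k}=E_Q[S_{\sigma_k}|\F_t]$ shows that $S$ is a $Q$-martingale. Thus $Q\in\mathcal{M}_W$, and $\inf_{Q\in\mathcal{M}_W}E_Q[W_1]\le U_0$. The converse inequality follows from Lemma~\ref{lem:nodoubling}.
\end{proof}

\section{(NA) and (NUPBR$_W$) imply the existence of a local martingale measure}\label{sec:local}

Here $W=1+|S|$. No renegotiation is needed, because the pasting only has to control probabilities and not the expectation of an unbounded claim.

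\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $S$ be a local martingale under $Q\sim P$. Then (NA) follows from Theorem~\ref{th:AS}. There is a localizing sequence $(\rho_n)$ such that $|W|^*_{\rho_n}$ is $Q$-integrable. If $X\in\X_W$, then $X^{\rho_n}$ is a $Q$-supermartingale by Theorem~\ref{th:AS}, so $E_Q[|X_{\rho_n}|]\le2E_Q[|W|^*_{\rho_n}]$. Since $X_1=X_{\rho_n}$ on $\{\rho_n=1\}$, we obtain \NUP{}.

Conversely, assume (NA) and \NUP{}. Then (NFLVR) holds, and Theorem~\ref{th:tools}(iv) provides a measure $R\sim P$ with $E_R[X_1]\le0$ for all admissible $X\in\X$. If $X\ge-W$ on $[0,\tau]$, then $X^\tau-h\cdot(S-S^\tau)\in\X_W$ by \eqref{eq:weight}. Hence (B) holds for $L=W$. Let $\rho_n$ and $Q_n$ be given by Lemma~\ref{lem:localization}.

We construct a subsequence $(\theta_j)$ of $(\rho_n)$ and transitions $Z_j$ recursively, starting from $\theta_0=0$ and $P_0=P$. Given $\theta=\theta_{j-1}$ and $P_{j-1}$, choose $n$ larger than all previous indices such that
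\[
q:=R[\rho_n<1|\F_\theta]\quad\text{satisfies}\quad E_{P_{j-1}}[q]\le1/j .
\]
Put $\theta_j=\rho_n$ and $L_t=E_{Q_n}[|W|^*_{\rho_n}|\F_t]$. By Theorem~\ref{th:AS}, every integral with respect to $S^{\theta_j}$ which is bounded from below by a multiple of $L$ is a $Q_n$-supermartingale. So $S^{\theta_j}$ and $L$ satisfy (B) and (R), and Theorem~\ref{th:fixed} applies. Let
\[
B=\Big\{\essinf_{Q\in\Q_L}Q[\theta_j<1|\F_\theta]\ge q+1/j\Big\},\qquad f=1_B\big(q+1/j-1_{\{\theta_j<1\}}\big).
\]
Then $E_Q[f]\le0$ for all $Q\in\Q_L$, so $f\le X_1$ for some $X\in c\X_L$. As $X$ is a $Q_n$-supermartingale with $X_1\ge-1$, it is admissible. Thus $R[B]/j=E_R[f]\le0$, and $B$ is null. By \eqref{eq:select} there is a transition $Z_j$ from $\theta_{j-1}$ to $\theta_j$ with $P_j[\theta_j<1]\le2/j$. Lemma~\ref{lem:pasting}(ii) concludes the proof.
\end{proof}

\section{Every countable order is needed}\label{sec:sharp}

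We now work on Wiener space, with Brownian motion $B$, and put $W=1+|S|$. A \emph{tree} is a nonempty set $T$ of finite sequences of positive integers which is closed under taking initial segments. It is \emph{well-founded} if it has no infinite branch. In that case its nodes have ranks $\rk(s)=\sup\{\rk(sn)+1\,|\,sn\in T\}$, and the rank of the root $\emptyset$ can be any countable ordinal.

\subsection{A market for every tree}

Let $t_k=1-2^{-k}$, and fix times $t_{k-1}<u_k<v_k<t_k$ for $k\ge1$. Define
\[
n_k=\Big\lfloor\frac{|B_{u_k}-B_{t_{k-1}}|}{\sqrt{u_k-t_{k-1}}}\Big\rfloor,\qquad
\xi_k=\operatorname{sign}(B_{v_k}-B_{u_k}),\qquad
\eta_k=\operatorname{sign}(B_{t_k}-B_{v_k}).
\]
The common law $p$ of the $n_k$ charges every nonnegative integer. The game ends in round $N=\min\{k\,|\,\xi_k=1\}$.

The $n_k$ drive a walk on $T$ which starts at $s_0=\emptyset$. If $n_k\ne0$ and $s_{k-1}n_k\in T$, we put $s_k=s_{k-1}n_k$ and $r_k=0$. Otherwise a \emph{reset} occurs, and we put $s_k=\emptyset$ and $r_k=1$. The price process is
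\begin{equation}\label{eq:ST}
S^T_t=\sum_{k\ge1}\Big(1_{\{N\ge k\}}2^{-k}E[\xi_k|\F_t]+1_{\{N=k\}}r_k2^kE[\eta_k|\F_t]\Big).
\end{equation}
The $k$-th summand is a bounded continuous martingale which moves only on $[u_k,t_k]$. The process $S=S^T$ is constant after $t_N$, and each $S^{t_k}$ is a bounded martingale. Hence $S\in\mathbb{M}$. Moreover $|S|\le1$ on $[0,v_N]$, and
\begin{equation}\label{eq:size}
2^Nr_N-1\le|S_1|\le|S|^*_1\le2^Nr_N+1 .
\end{equation}

\begin{proposition}\label{prop:tree}
The process $S^T$ has an equivalent martingale measure if and only if $T$ is not well-founded.
\end{proposition}

\begin{proof}
Call $Q\sim P$ \emph{fair} if $Q[\xi_k=1|\F_{u_k}]=\frac12$ on $\{N\ge k\}$ for all $k$. For a fair $Q$, the laws of $(n_1,\dots,n_k)$ under $2^{k-1}Q[\,\cdot\,\cap\{N\ge k\}]$ form a consistent family of probability measures. They define a law $\mu$ on infinite sequences, and
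\begin{equation}\label{eq:cost}
E_Q[2^Nr_N]=\sum_k2^{k-1}Q[N\ge k,\ r_k=1]=E_\mu\Big[\sum_kr_k\Big].
\end{equation}
Every equivalent martingale measure is fair, since $S_{v_k}-S_{u_k}=1_{\{N\ge k\}}2^{-k}\xi_k$. If $T$ is well-founded, every infinite sequence produces infinitely many resets. Then \eqref{eq:size} and \eqref{eq:cost} give $E_Q[|S_1|]=\infty$ for every fair $Q$, and there is no equivalent martingale measure.

Now let $b$ be an infinite branch of $T$. Let $m_k$ be the next entry of $b$ if $s_{k-1}$ is an initial segment of $b$, and $m_k=0$ otherwise. Put
\[
Z_k=\prod_{j\le k\wedge N}\Big((1-2^{-j})\frac{1_{\{n_j=m_j\}}}{p(m_j)}+2^{-j}\Big).
\]
This is a strictly positive $(\F_{t_k})$-martingale with $E[Z_k1_{\{N>k\}}]=2^{-k}$. Its limit therefore has expectation $1$ and is the density of a measure $Q\sim P$. The density process equals $Z_k$ on $[u_k,t_k]$. So $Q$ is fair, and each summand in \eqref{eq:ST} is a $Q$-martingale.

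The associated law satisfies $\mu[n_k\ne m_k]\le2^{-k}$. If $n_{k-1}=m_{k-1}$, then $s_{k-1}$ is an initial segment of $b$. If in addition $n_k=m_k$, then $r_k=0$. Hence $\mu[r_k=1]\le3\cdot2^{-k}$. By \eqref{eq:size} and \eqref{eq:cost} the variable $|S|^*_1$ is $Q$-integrable, and $S$ is a $Q$-martingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(ii)}]
Suppose that two trees contain the same sequences of length at most $k$ with entries at most $k$. Then their price processes coincide on $\{N\le k,\ \max_{j\le N}n_j\le k\}$, and the probability of this event tends to $1$. Hence $T\mapsto S^T$ is continuous for the Emery topology. The trees which are not well-founded form a complete analytic set \cite[Theorem 27.1]{Ke:95}, and Proposition~\ref{prop:tree} reduces it to the set in question.

The latter set is analytic. Indeed, it is the projection of the Borel set of all $(S,Z)\in\mathbb{M}\times L^1$ with $Z>0$, $E[Z]=1$, $E[Z|S_t|]<\infty$ and $E[Z(S_1-S_t)1_A]=0$. Here $t$ runs through the rationals in $[0,1]$, and $A$ through a countable algebra generating $\F_t$ up to null sets.
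\end{proof}

\subsection{Trees of high rank exhaust the counter}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(i)}]
Take a well-founded tree with $\rk(\emptyset)\ge\omega\alpha+\omega$, and let $S=S^T$. By Proposition~\ref{prop:tree} there is no equivalent martingale measure. Let $X\in\X$ be covered by an agreement $(a,\kappa)$ of order $\alpha$, with $X_1\ge-W_1$. We have to bound $X_1$ in $L^0$, uniformly in $X$.

We use the following observation. Let $A\in\F_{t_k}$, let $n\ge0$, and let $x,y\ge0$ be finite and $\F_{t_k}$-measurable. Then
\begin{equation}\label{eq:round}
\begin{split}
&X_{t_{k+1}}\ge-x-y1_{\{\xi_{k+1}=-1\}}\ \text{ on }A\cap\{n_{k+1}=n\}\\
&\qquad\Longrightarrow\quad X_{t_k}\ge-x-y/2\ \text{ on }A .
\end{split}
\end{equation}
To see this, apply Lemma~\ref{lem:nodoubling} under $P$ to the bounded martingale $S^{t_{k+1}}$ and to $1_{A\cap\{n_{k+1}=n\}}X^{t_{k+1}}$, starting from $u_{k+1}$. Since $X_{u_{k+1}}=X_{t_k}$, this gives the conclusion on $A\cap\{n_{k+1}=n\}$. The event $\{n_{k+1}=n\}$ has positive probability and is independent of $\F_{t_k}$, so the conclusion holds on all of $A$.

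We claim that for all $\beta\le\alpha$ and all integers $m,k\ge0$
\begin{equation}\label{eq:claim}
X_{t_k}\ge-2-2^{1-m}a_{t_k}\quad\text{on }\{N>k,\ \kappa_{t_k}=\beta,\ \rk(s_k)\ge\omega\beta+m\}.
\end{equation}
The proof is by induction on $(\beta,m)$ in the lexicographic order, for all $k$ at once. For $m=0$ the claim holds because $W_{t_k}\le2$ on $\{N>k\}$. For the step from $m$ to $m+1$, fix a node $s$ with $\rk(s)\ge\omega\beta+m+1$, and choose $n$ with $sn\in T$ and $\rk(sn)\ge\omega\beta+m$. On the event $\{N>k,\ \kappa_{t_k}=\beta,\ s_k=s,\ n_{k+1}=n\}$ there are three cases.
\begin{itemize}
\item If $\xi_{k+1}=1$, the game ends without a reset in its last round. Then $X_{t_{k+1}}=X_1\ge-W_1\ge-2$.
\item If $\xi_{k+1}=-1$ and $\kappa_{t_{k+1}}=\beta'<\beta$, then $\rk(s_{k+1})\ge\omega\beta'+m'$ for every integer $m'$. The induction hypothesis gives $X_{t_{k+1}}\ge-2$.
\item If $\xi_{k+1}=-1$ and $\kappa_{t_{k+1}}=\beta$, then $a_{t_{k+1}}=a_{t_k}$. The induction hypothesis gives $X_{t_{k+1}}\ge-2-2^{1-m}a_{t_k}$.
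\end{itemize}
Now \eqref{eq:round} yields \eqref{eq:claim} for $m+1$.

By the choice of $T$, \eqref{eq:claim} implies $X_{t_k}\ge-2$ on $\{N>k,\ s_k=\emptyset\}$. On $\{N>k,\ n_{k+1}=0\}$ a reset occurs in round $k+1$. There $X_{t_{k+1}}\ge-2-2^{k+1}$, whether or not the game ends in that round. By \eqref{eq:round} we get $X_{t_k}\ge-2-2^{k+1}$ on $\{N>k\}$. The same bound holds on $\{N\le k\}$, where $X_{t_k}=X_1\ge-W_1$. Lemma~\ref{lem:nodoubling} for $S^{t_k}$ now gives $E[X_{t_k}]\le0$, hence $E[|X_{t_k}|]\le4+2^{k+2}$. Therefore
\[
P[|X_1|>c]\le2^{-k}+\frac{4+2^{k+2}}{c}
\]
for all $k$ and all $c>0$, uniformly in $X$.
\end{proof}

\appendix
\section{Results used from the literature}\label{app}

\begin{theorem}[J.-P.~Ansel and C.~Stricker {\cite{AS:94}}]\label{th:AS}
A stochastic integral with respect to a vector-valued local martingale which is bounded from below by a constant is a supermartingale. The same holds if it is bounded from below by a martingale.
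\end{theorem}

The second statement follows from the first by adjoining the martingale to the integrator.

\begin{theorem}[K.~Takaoka and M.~Schweizer {\cite{TS:14}}, see also {\cite{KKS:16}}]\label{th:TS}
If an $\mathbb{R}^d$-valued semimartingale $S$ satisfies \textup{(NUPBR)}, there is a strictly positive local martingale $Z$ with $Z_0=1$ such that $ZS$ is a $\sigma$-martingale.
\end{theorem}

If $S$ is bounded, then $ZS$ is a local martingale. Stopping $Z$ along a localizing sequence $(\rho_n)$ then gives equivalent measures under which $S^{\rho_n}$ is a martingale.

\begin{theorem}[{\cite[Theorem II.8.21]{JS:03}}]\label{th:mult}
Let $\Gamma$ be a special semimartingale with $\Gamma_0=1$, $\Gamma>0$ and $\Gamma_->0$. Then $\Gamma=MD$ for a strictly positive local martingale $M$ and a strictly positive predictable process $D$ of finite variation, with $M_0=D_0=1$.
\end{theorem}

\begin{theorem}[F.~Delbaen and W.~Schachermayer {\cite[Theorem D]{DS:99}}]\label{th:D}
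Let $M$ be an $\mathbb{R}^d$-valued local martingale, let $w\ge1$ be integrable, and let $H^n$ be $M$-integrable predictable processes with $H^n\bullet M\ge-w$. Then there are $K^n\in\operatorname{conv}(H^n,H^{n+1},\dots)$ and an $M$-integrable predictable $H$ such that, almost surely and for all $t\ge0$, the limit
\[
V_t=\lim_{s\downarrow t,\ s\in\mathbb{Q}}\ \lim_{n\to\infty}(K^n\bullet M)_s
\]
exists and $(H\bullet M)_t\ge V_t$.
\end{theorem}

\begin{theorem}\label{th:tools}
\begin{enumerate}
\item \textup{\cite[Lemma A1.1]{DS:94}} A sequence of nonnegative random variables whose convex hull is bounded in $L^0$ has forward convex combinations which converge almost surely to a finite limit.
\item \textup{\cite[Theorem 2.1]{DS:94}} A convex cone in $L^\infty$ is weak-$*$-closed if its intersection with the unit ball is closed under almost sure convergence.
\item \textup{\cite{K:81,Y:80}} Let $\mathcal{C}\supseteq-L^\infty_{\ge0}$ be a weak-$*$-closed convex cone with $\mathcal{C}\cap L^\infty_{\ge0}=\{0\}$. Then there is an integrable $Y>0$ with $E[Yg]\le0$ for all $g\in\mathcal{C}$.
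\item \textup{\cite{DS:98,kab:97,CT:15}} Under \textup{(NFLVR)} there is a measure $R\sim P$ with $E_R[X_1]\le0$ for all admissible $X\in\X$.
\end{enumerate}
\end{theorem}

\end{document}
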